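\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\title[The Walsh biest without trees]{$L^p$ estimates for the Walsh biest without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$ estimates of Muscalu, Tao and Thiele for the Walsh model of the biest, in a somewhat larger range of exponents (Theorem \ref{main}). One explicit convex function replaces the decomposition of the phase plane into trees, and a good-$\lambda$ inequality replaces restricted type interpolation.
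\end{abstract}

\maketitle

\section{Introduction}

The biest is the trilinear operator which sends $f_1,f_2,f_3$ to
$$
\int_{\xi_1<\xi_2<\xi_3}\mathcal{F}f_1(\xi_1)\,\mathcal{F}f_2(\xi_2)\,\mathcal{F}f_3(\xi_3)\,
e^{2\pi i x(\xi_1+\xi_2+\xi_3)}\,d\xi_1d\xi_2d\xi_3,
$$
where $\mathcal F$ is the Fourier transform. Its two-variable analogue is essentially the bilinear Hilbert transform, which was bounded by Lacey and Thiele \cite{LT1,LT2}. Muscalu, Tao and Thiele proved $L^p$ estimates for the biest, first in a Walsh model \cite{MTT1} and then in the Fourier case \cite{MTT2}. Here we give a simpler proof of the main theorem of \cite{MTT1}. We begin by recalling the model.

\begin{definition}
The Walsh functions are given by $w_0:=\chi_{[0,1)}$ and
$$w_{2n}(x):=w_n(2x)+w_n(2x-1),\qquad w_{2n+1}(x):=w_n(2x)-w_n(2x-1).$$
A \emph{tile} is a rectangle $s=I_s\times\omega_s$, where $I_s\subset\mathbb R$ is a half-open dyadic interval and $\omega_s=[n/|I_s|,(n+1)/|I_s|)$ for an integer $n\ge0$. We write
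$$w_s(x):=w_n\Big(\frac{x-\inf I_s}{|I_s|}\Big),\qquad \hat f(s):=\frac1{|I_s|}\int f\,w_s .$$
A \emph{quartile} is a dyadic rectangle $P=I_P\times\omega_P\subset\mathbb R\times[0,\infty)$ of area four. Cutting $\omega_P$ into quarters divides it into tiles $P_1,P_2,P_3,P_4$, numbered from the bottom.
\end{definition}

\begin{definition}
For finite collections $\bP,\bQ$ of quartiles, the \emph{Walsh biest} is $T:=T'+T''$, where
\begin{align*}
T'(f_1,f_2,f_3)&:=\sum_{P\in\bP}\ \sum_{Q\in\bQ:\ \omega_{Q_3}\subseteq\omega_{P_1}}
\hat f_1(Q_1)\,\hat f_2(Q_2)\,\widehat{w_{Q_3}}(P_1)\,\hat f_3(P_2)\,w_{P_3},\\
T''(f_1,f_2,f_3)&:=\sum_{P\in\bP}\ \sum_{Q\in\bQ:\ \omega_{Q_3}\subseteq\omega_{P_2}}
\hat f_2(Q_1)\,\hat f_3(Q_2)\,\widehat{w_{Q_3}}(P_2)\,\hat f_1(P_1)\,w_{P_3}.
\end{align*}
\end{definition}

This is the operator $T_{walsh,\bP,\bQ}$ of \cite{MTT1}, which is written there in terms of $\phi_s=|I_s|^{-1/2}w_s$. Below, the constants implied by $\lesssim$ and $\sim$ depend only on the exponents, and never on $\bP$ or $\bQ$.

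\begin{theorem}\label{main}
Let $1<p_1,p_2,p_3\le\infty$ and $1/r=1/p_1+1/p_2+1/p_3$. If $0<1/p_1+1/p_2<3/2$, then
$$\|T'(f_1,f_2,f_3)\|_r\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}.$$
If $0<1/p_2+1/p_3<3/2$, then the same estimate holds for $T''$.
\end{theorem}

In \cite{MTT1} the range is described by a polytope in the hyperplane $\alpha_1+\dots+\alpha_4=1$. Let $\bD'$ be the interior of the convex hull of the twelve points obtained from
$$(1,\tfrac12,1,-\tfrac32),\qquad(1,-\tfrac12,0,\tfrac12),\qquad(\tfrac12,-\tfrac12,0,1)$$
by the exchanges $\alpha_1\leftrightarrow\alpha_2$ and $\alpha_3\leftrightarrow\alpha_4$. Let $\bD''$ be its image under $\alpha_1\leftrightarrow\alpha_3$, and let $\bD:=\bD'\cap\bD''$. At the twelve points $\alpha_1+\alpha_2$ takes the values $\frac32,\frac12,0$. Hence $0<\alpha_1+\alpha_2<\frac32$ on $\bD'$, and $0<\alpha_2+\alpha_3<\frac32$ on $\bD''$. So Theorem \ref{main} contains the main theorem of \cite{MTT1}:

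\begin{corollary}[\cite{MTT1}]
Let $p_1,p_2,p_3,r$ be as above. If $(1/p_1,1/p_2,1/p_3,1-1/r)\in\bD$, then $T$ maps $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^r$, uniformly in $\bP$ and $\bQ$. In particular this holds for $L^2\times L^2\times L^2\to L^{2/3}$.
\end{corollary}

Theorem \ref{main} also bounds $T$ at some points outside $\bD$. An example is $p_1=p_3=10/9$, $p_2=\infty$, which violates the inequality $2\alpha_1-\alpha_2+2\alpha_3\le7/2$ valid on $\bD'$. For $1\le r<\infty$ it leaves out only the cases $p_1=p_2=\infty$ and $p_2=p_3=\infty$. These are not in $\bD$, and the Appendix shows that the estimate fails there.

The proof in \cite{MTT1} sorts the quartiles into trees by a selection algorithm, and measures the trees by size and energy. This requires a John--Nirenberg lemma and Calder\'on--Zygmund theory on each tree. It then bounds the Walsh bilinear Hilbert transform, feeds that bound into a second round of size and energy estimates, proves restricted type estimates near the twelve vertices, and interpolates. Such arguments have since been streamlined by phase plane projections \cite{OT}, outer measures \cite{DMT,AU}, sparse domination \cite{CDO} and the helicoidal method \cite{BM}. As far as we know, all of these still rest on a selection of trees.

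The present proof uses none of those steps. To a dyadic rectangle $R$ we attach the vector $X(R)$ which records, for each function in the problem, the sum of the squares of its coefficients in $R$. This vector adds when $R$ is cut in frequency, and averages when $R$ is cut in time. We apply to it a function $\Psi$ which is convex and superadditive. Cutting a quartile in frequency then produces a gain, the gain dominates the contribution of that quartile, and the gains telescope. The partial sums of one of the two nested bilinear operators are treated as one more coordinate of $X$. This coordinate averages only up to an error, but the same gain absorbs the error. Beyond the orthogonality of Walsh packets, we quote only the Hausdorff--Young inequality, Clarkson's inequality and the dyadic maximal theorem. The bounds for the Walsh bilinear Hilbert transform come out along the way.

Several of the ideas have precedents. Functions which are monotone when vertical tiles are swapped for horizontal ones appear in \cite{MTT3} and in the time-frequency Bellman functions of Kova\v c \cite{K2}. Telescoping a multilinear form over a stopping region is the method of \cite{K1}. Closest in spirit is OpenAI's $L^3$ bound for the dyadic triangular Hilbert form \cite{OAI}, which telescopes the convex energy $\operatorname{tr}(R^*R)^{3/2}$; our $\Psi$ may be viewed as a commutative, anisotropic relative of that energy. We take from \cite{MTT1} the reversal of the order of summation in Section \ref{local-sec}. Hausdorff--Young is applied on stopping intervals as in \cite{OT}, and Lemma \ref{good} follows the pattern of \cite{BG,CP}. What we believe to be new is the function $\Psi$, together with the absorption argument.

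\section{Coefficient norms}

From now on all intervals are dyadic, and $I^-,I^+$ are the left and right halves of $I$. A \emph{step function} is a finite real linear combination of characteristic functions of intervals. It suffices to prove Theorem \ref{main} for step functions. Indeed, we may take $f_j$ real by trilinearity. Averaging $f_j$ over very short intervals and cutting it off far away then changes neither $T'$ nor $T''$, and does not increase its norm. With this reduction, all sums below have finitely many non-zero terms.

Exchanging the labels $P_1$ and $P_2$ for $P\in\bP$ turns $T'(f_2,f_3,f_1)$ into $T''(f_1,f_2,f_3)$. Our argument is unaffected by such a relabelling, so we consider only $T'$. Put
$$
B_I(f,g):=\sum_{Q\in\bQ:\ I_Q=I}\hat f(Q_1)\hat g(Q_2)w_{Q_3},\qquad
C_I(f,g):=\sum_{P\in\bP:\ I_P=I}\hat f(P_1)\hat g(P_2)w_{P_3}.
$$
The packets of disjoint tiles are orthogonal. For intersecting tiles, $\omega_{Q_3}\subseteq\omega_{P_1}$ is equivalent to $I_P\subseteq I_Q$. Therefore
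\begin{equation}\label{iterated}
T'(f_1,f_2,f_3)=\sum_I C_I\Big(\sum_{J\supseteq I}B_J(f_1,f_2),\,f_3\Big).
\end{equation}

\begin{definition}
For an interval $I$ and $1<q<\infty$, let
$$\|f\|_{I,q}:=\Big(\sum_{s:\ I_s=I}|\hat f(s)|^q\Big)^{1/q}.$$
\end{definition}

The packets $w_s$ with $I_s=I$ form an orthonormal basis of $L^2(I,dx/|I|)$. So $\|\cdot\|_{I,q}$ and $\|\cdot\|_{I,q'}$ are dual norms for the pairing $|I|^{-1}\int_Ifg$, where $1/q+1/q'=1$. Since $|w_s|=1$ on $I$, we also have the Hausdorff--Young inequality
\begin{equation}\label{HY}
\|f\|_{I,q}\le\Big(\frac1{|I|}\int_I|f|^{q'}\Big)^{1/q'},\qquad 2\le q<\infty.
\end{equation}

Let $u_n$ and $v_n$ be the coefficients of $f$ on $I$ with indices $2n$ and $2n+1$. By the recursion for $w_n$, the $n$-th coefficients of $f$ on $I^-$ and $I^+$ are $u_n+v_n$ and $u_n-v_n$. This has two consequences. First, for any frequency interval $\omega$ with $|I||\omega|\ge2$, the parallelogram law gives
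\begin{equation}\label{par}
\sum_{I_s=I,\ \omega_s\subseteq\omega}\hat f(s)^2
=\frac12\sum_{\pm}\ \sum_{I_s=I^\pm,\ \omega_s\subseteq\omega}\hat f(s)^2 .
\end{equation}
Second, Clarkson's inequality \cite{Cl} states that for $2\le q<\infty$
$$\tfrac12\big(\|u+v\|_{\ell^{q'}}^q+\|u-v\|_{\ell^{q'}}^q\big)\le\big(\|u\|_{\ell^{q'}}^{q'}+\|v\|_{\ell^{q'}}^{q'}\big)^{q/q'}.$$
Iterating it, we obtain for any finite family of disjoint intervals $L\subseteq I$
\begin{equation}\label{clarkson}
\sum_L|L|\,\|f\|_{L,q'}^q\le|I|\,\|f\|_{I,q'}^q,\qquad 2\le q<\infty.
\end{equation}

\section{Reduction to a local estimate}

\begin{definition}
A \emph{stopping region} with top $I_0$ is a finite non-empty collection $\cI$ of subintervals of $I_0$ such that $I\in\cI$ and $I\subseteq J\subseteq I_0$ imply $J\in\cI$. Its \emph{leaves} are those halves of members of $\cI$ which are not in $\cI$. The set $\cL$ of leaves is a partition of $I_0$.
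\end{definition}

We shall work with five exponents $q_j=1/\beta_j$ satisfying
\begin{equation}\label{beta}
0<\beta_j<\tfrac12,\qquad\beta_1+\beta_2+\beta_5=1,\qquad\beta_3+\beta_4=\beta_5 .
\end{equation}
The following local estimate is proved in Section \ref{local-sec}.

\begin{theorem}\label{local}
Assume \eqref{beta}, and let $\cI$ be a stopping region with top $I_0$ and leaves $\cL$. Let $f_1,f_2,f_3,g$ be step functions with $\|g\|_{I_0,q_5'}\le1$ and $\|f_j\|_{L,q_j}\le1$ for $j=1,2,3$ and all $L\in\cL$. Put
$$
G:=\sum_{J\in\cI}B_J(f_1,f_2),\qquad
F:=\sum_{I\in\cI}C_I\Big(g+\sum_{J\in\cI:\ J\supseteq I}B_J(f_1,f_2),\,f_3\Big).
$$
Then
$$\sum_{L\in\cL}|L|\,\|G\|_{L,q_5'}\lesssim|I_0|,\qquad\sum_{L\in\cL}|L|\,\|F\|_{L,q_4'}\lesssim|I_0|.$$
\end{theorem}

To pass from local to global estimates we use a good-$\lambda$ argument.

\begin{lemma}\label{good}
Let $2\le q<\infty$ and $a>1/q$, and let $m\ge0$ be integrable. For each interval $I$ let $S_I$ be a step function vanishing outside $I$, with only finitely many $S_I$ non-zero. Define
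$$S_{>I}:=\sum_{J\supsetneq I}S_J,\qquad S^*(x):=\sup_{I\ni x}\|S_{>I}\|_{I,q'}.$$
Suppose that for every $\tau>0$, and every stopping region $\cI$ all of whose members meet $\{m\le\tau\}$, we have
\begin{equation}\label{hyp}
\sum_{L\in\cL}|L|\,\Big\|\sum_{J\in\cI}S_J\Big\|_{L,q'}\lesssim\tau^a|I_0| .
\end{equation}
Then $|\sum_IS_I|\le S^*$ and $\int(S^*)^{1/a}\lesssim\int m$.
\end{lemma}

\begin{proof}
Write $\nu(I):=\|S_{>I}\|_{I,q'}$. This vanishes unless $I$ lies in one of finitely many intervals. On every sufficiently short $I$, the function $S_{>I}$ is constant and equal to $\sum_JS_J$. So $S^*$ is a step function which dominates $|\sum_JS_J|$, and the families of maximal intervals used below are finite.

Dividing the $S_I$ by a constant, we may assume that \eqref{hyp} holds with constant one. Let $K>1$ and $\varepsilon:=K^{1-q}$. We claim that for all $t>0$
\begin{equation}\label{gl}
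|\{S^*>2Kt,\ m^a\le\varepsilon t\}|\le4K^{-q}\,|\{S^*>t\}|.
\end{equation}
Let $I_0$ range over the maximal intervals having a half $I$ with $\nu(I)>t$. They are disjoint and have total length at most $2|\{S^*>t\}|$. By maximality, $\nu(I_0)\le t$.

Call $L$ \emph{bad} if it is a maximal interval with $\nu(L)>2Kt$ and it meets $\{m^a\le\varepsilon t\}$. The bad intervals are disjoint and cover the set on the left of \eqref{gl}. Each lies strictly inside some $I_0$.

Fix an $I_0$ containing a bad interval, and let $\cI$ consist of the $J\subseteq I_0$ which strictly contain a bad interval. This is a stopping region whose members meet $\{m^a\le\varepsilon t\}$. Each bad $L\subset I_0$ is a leaf of it, and on $L$ we have
$$S_{>L}=S_{>I_0}+\sum_{J\in\cI}S_J .$$
So one of the two terms on the right has $\|\cdot\|_{L,q'}$ norm greater than $Kt$. By \eqref{clarkson}, the bad $L\subset I_0$ for which the first term does have total length at most $K^{-q}|I_0|$. By \eqref{hyp}, those for which the second term does have total length at most $\varepsilon K^{-1}|I_0|=K^{-q}|I_0|$. Summing over $I_0$ proves \eqref{gl}.

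Integrating \eqref{gl} against $d(t^{1/a})$ gives
$$(2K)^{-1/a}\int(S^*)^{1/a}\le\varepsilon^{-1/a}\int m+4K^{-q}\int(S^*)^{1/a}.$$
Since $q>1/a$, the last term can be absorbed on the left when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\alpha_j:=1/p_j$ and $a:=\alpha_1+\alpha_2\in(0,\frac32)$. The three positive numbers
$$\min(\tfrac12,1-\alpha_1),\qquad\min(\tfrac12,1-\alpha_2),\qquad\min(\tfrac12,a)$$
have sum greater than $1$. Indeed, the sum is $1+a$ if $a\le\frac12$, and otherwise it is $\min(\frac32,2-\alpha_1,2-\alpha_2,\frac52-a)$. Divide the three numbers by their sum to obtain $\beta_1,\beta_2,\beta_5$. Then pick $0<\beta_3<\min(\beta_5,1-\alpha_3)$ and set $\beta_4:=\beta_5-\beta_3$. Now \eqref{beta} holds, and
$$q_j'<p_j\quad(j=1,2,3),\qquad 1/q_5<a,\qquad 1/q_4<a+\alpha_3=1/r.$$

Normalize $\|f_j\|_{p_j}=1$. With $M$ the dyadic maximal operator, put
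$$m:=\sum_{j:\ p_j<\infty}\big(M|f_j|^{q_j'}\big)^{p_j/q_j'} .$$
By the maximal theorem, $\int m\lesssim1$. Suppose that all members of a stopping region meet $\{m\le\tau\}$. Every leaf $L$ is half of a member, so \eqref{HY} gives
\begin{equation}\label{leaf}
\|f_j\|_{L,q_j}\le2\tau^{\alpha_j},\qquad j=1,2,3;
\end{equation}
this is also true when $p_j=\infty$.

We apply Lemma \ref{good} twice. First take $S_I$ to be $B_I:=B_I(f_1,f_2)$, with exponents $q_5$ and $a$. The hypothesis \eqref{hyp} is the bound for $G$ in Theorem \ref{local}, applied to the functions $f_j/(2\tau^{\alpha_j})$. Hence
$$\int(B^*)^{1/a}\lesssim1,\qquad\text{where}\quad B^*(x):=\sup_{I\ni x}\|B_{>I}\|_{I,q_5'}.$$
(Incidentally, this bounds the Walsh bilinear Hilbert transform $\sum_IB_I$ from $L^{p_1}\times L^{p_2}$ to $L^{1/a}$.)

Next take $S_I:=C_I(B_{>I}+B_I,f_3)$, with exponents $q_4$ and $1/r$, and with $\tilde m:=m+(B^*)^{1/a}$ in place of $m$. If all members of $\cI$ meet $\{\tilde m\le\tau\}$, then \eqref{leaf} holds, and $g:=B_{>I_0}$ satisfies $\|g\|_{I_0,q_5'}\le\tau^a$. With this $g$, the sum $\sum_{I\in\cI}S_I$ is exactly the function $F$ of Theorem \ref{local}. Applying that theorem to $f_j/(2\tau^{\alpha_j})$ and $g/(4\tau^a)$ gives \eqref{hyp}, with the power $\tau^{a+\alpha_3}=\tau^{1/r}$. By \eqref{iterated} and Lemma \ref{good},
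$$\int|T'(f_1,f_2,f_3)|^r\le\int(S^*)^r\lesssim\int\tilde m\lesssim1 .\qedhere$$
\end{proof}

Only Theorem \ref{local} is now left to prove.

\section{A Bellman function}

Fix exponents satisfying \eqref{beta}.

\begin{definition}
For $X\in[0,\infty)^5$ and $\lambda>0$, let
$$N_\lambda(X):=\sum_{j=1}^5\lambda^{-2\beta_j}X_j,\qquad
\Psi(X):=\int_0^\infty\big(N_\lambda(X)-1\big)_+\,d\lambda .$$
Let $\rho(X)$ be the unique $\lambda$ with $N_\lambda(X)=1$, and set $\rho(0):=0$.
\end{definition}

Note that $N_\lambda(X)$ is linear in $X$ and decreasing in $\lambda$. So the integrand vanishes for $\lambda>\rho(X)$, and $\rho$ is increasing in each coordinate. Fix $\kappa\in(0,1)$ with $\kappa^{-2\beta_j}\ge4$ for all $j$. Then
\begin{equation}\label{four}
N_\lambda(X)\ge4\quad\text{for }0<\lambda\le\kappa\rho(X).
\end{equation}

\begin{lemma}\label{bellman}
The function $\Psi$ has the following properties.
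\begin{enumerate}
\item[(i)] $\Psi(X)\sim\sum_jX_j^{q_j/2}$.
\item[(ii)] If $\eta\ge0$ and $X\le\frac12(X^-+X^+)+(0,0,0,0,\eta)$ in each coordinate, then
$$\Psi(X)\le\frac{\Psi(X^-)+\Psi(X^+)}2+\frac{\eta\,\rho(X)^{1-2\beta_5}}{1-2\beta_5}.$$
\item[(iii)] If $X=X^1+X^2+X^3+X^4\neq0$ and $\rho=\rho(X)$, then
$$\Psi(X)\ge\sum_{i=1}^4\Psi(X^i)+\kappa\rho\,\big(N_\rho(X^1)N_\rho(X^2)N_\rho(X^3)\big)^{1/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $X\ne0$, and we write $\rho=\rho(X)$ throughout.

(i) By \eqref{four} and $\beta_j<\frac12$,
$$3\kappa\rho\le\Psi(X)\le\int_0^\rho N_\lambda(X)\,d\lambda\lesssim\rho N_\rho(X)=\rho .$$
The largest of the five numbers $\rho^{-2\beta_j}X_j$ lies in $[\frac15,1]$, so $\rho\sim\max_jX_j^{q_j/2}$.

(ii) Integrate over $0<\lambda<\rho$ the inequality
$$N_\lambda(X)-1\le\tfrac12\sum_\pm\big(N_\lambda(X^\pm)-1\big)_++\eta\lambda^{-2\beta_5}.$$

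(iii) Put $n_i:=N_\lambda(X^i)$. Then $\Psi(X)-\sum_i\Psi(X^i)=\int_0^\infty D\,d\lambda$, where
$$D:=\Big(\sum_in_i-1\Big)_+-\sum_i(n_i-1)_+=\sum_i\min(n_i,1)-\min\Big(\sum_in_i,1\Big)\ge0 .$$
Let $\lambda\le\kappa\rho$. By \eqref{four}, $n_k\ge1$ for some $k$. Since $N_\rho(X^i)\le\min(n_i,1)$ for every $i$, we get
$$D=\sum_{i\ne k}\min(n_i,1)\ge\sum_{i\ne k}N_\rho(X^i)\ge\big(N_\rho(X^1)N_\rho(X^2)N_\rho(X^3)\big)^{1/2}.$$
The last step holds because two of the indices $1,2,3$ differ from $k$, and the remaining factor is at most $1$. Now integrate over $0<\lambda\le\kappa\rho$.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{local-sec}

Set $\delta:=\kappa(1-2\beta_5)/8$. Let $f_4,f_5$ be step functions supported on $I_0$, with $\|f_j\|_{L,q_j}\le1$ for $j=4,5$ and all $L\in\cL$. By duality on each leaf, it suffices to bound $|\int Gf_5|$ and $|\int Ff_4|$ by a multiple of $|I_0|$. For $J\in\cI\cup\cL$ define
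$$H_J:=f_5+\delta\sum_{P\in\bP:\ I_P\in\cI,\ I_P\subseteq J}\hat f_3(P_2)\hat f_4(P_3)\,w_{P_1}.$$
In particular $H_L=f_5$ for every leaf $L$. We shall prove that
\begin{equation}\label{goal}
\|H_{I_0}\|_{I_0,q_5}\lesssim1\qquad\text{and}\qquad
\sum_{J\in\cI}\Big|\int B_J(f_1,f_2)H_J\Big|\lesssim|I_0| .
\end{equation}
This is enough. Taking $f_4=0$, we have $H_J=f_5$, and the bound for $\int Gf_5$ follows. Taking $f_5=0$ instead and reversing the order of summation in $F$, we have
$$\delta\int Ff_4=\int_{I_0}g\,H_{I_0}+\sum_{J\in\cI}\int B_J(f_1,f_2)H_J,$$
and the first term is at most $|I_0|\,\|g\|_{I_0,q_5'}\|H_{I_0}\|_{I_0,q_5}$ in absolute value.

To prove \eqref{goal}, let $I\in\cI\cup\cL$. For a tile $s$ with $I_s=I$, put
$$z_j(s):=\hat f_j(s)\quad(j=1,\dots,4),\qquad z_5(s):=\widehat{H_I}(s).$$
For a dyadic rectangle $R=I\times\omega$ of area $k\in\{1,2,4\}$, define $X(R)\in[0,\infty)^5$ by
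$$X_j(R):=\sum_{I_s=I,\ \omega_s\subseteq\omega}z_j(s)^2,\qquad\text{and let}\qquad
U_k(I):=|I|\sum_{\omega:\ |I||\omega|=k}\Psi\big(X(I\times\omega)\big).$$
For any quartile $P$ with $I_P=I$, write $\rho:=\rho(X(P))$ and
$$\Gamma(P):=\rho\prod_{i=1}^3N_\rho\big(X(P_i)\big)^{1/2},\qquad
\Gamma_I:=|I|\sum_{P:\ I_P=I}\Gamma(P),$$
with $\Gamma(P):=0$ if $X(P)=0$. For all $i$ and $j$ we have $|z_j(P_i)|\le\rho^{\beta_j}N_\rho(X(P_i))^{1/2}$. So the two identities in \eqref{beta} give
\begin{align}
|z_1(P_1)\,z_2(P_2)\,z_5(P_3)|&\le\Gamma(P),\label{term}\\
\rho^{1-2\beta_5}\,|z_5(P_1)\,z_3(P_2)\,z_4(P_3)|&\le\Gamma(P).\label{error}
\end{align}
As $\Gamma(P)$ is symmetric in $P_1,P_2,P_3$, these bounds do not depend on how the three tiles are labelled.

Now let $I\in\cI$. We first cut in frequency. Since $X(P)=\sum_{i=1}^4X(P_i)$, Lemma \ref{bellman}(iii) yields
\begin{equation}\label{freq}
U_1(I)+\kappa\Gamma_I\le U_4(I).
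\end{equation}

We next cut in time. Let $R=I\times\omega$ have area $2$ or $4$. Let $R^\pm:=I^\pm\times\omega$, and let $P$ be the quartile with $I_P=I$ which contains $R$. If we remove from $H_I$ the terms with time interval exactly $I$, we get a function that agrees with $H_{I^\pm}$ on $I^\pm$. Among the tiles of $P$, this removal can affect only the coefficient $z_5(P_1)$, from which it subtracts $\sigma:=\delta z_3(P_2)z_4(P_3)$ if $P\in\bP$. By \eqref{par} and the inequality $z^2\le(z-\sigma)^2+2|z\sigma|$,
$$X(R)\le\tfrac12\big(X(R^-)+X(R^+)\big)+(0,0,0,0,\eta).$$
Here $\eta=2\delta|z_5(P_1)z_3(P_2)z_4(P_3)|$ if $P_1\subseteq R$, and $\eta=0$ otherwise. Since $\rho(X(R))\le\rho(X(P))$, the bound \eqref{error} and the choice of $\delta$ show that the error term in Lemma \ref{bellman}(ii) is at most $\frac\kappa4\Gamma(P)$. For a given area, at most one $R$ in each quartile has $\eta\neq0$. Summing over $R$, we find
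\begin{equation}\label{time}
U_{2k}(I)\le U_k(I^-)+U_k(I^+)+\tfrac\kappa4\Gamma_I,\qquad k=1,2.
\end{equation}

Put $V:=U_1+U_2$. Adding \eqref{freq} and the two inequalities \eqref{time}, we obtain
$$V(I)+\tfrac\kappa2\Gamma_I\le V(I^-)+V(I^+)\qquad\text{for all }I\in\cI .$$
Summed over $\cI$, this telescopes to
\begin{equation}\label{tele}
V(I_0)+\frac\kappa2\sum_{I\in\cI}\Gamma_I\le\sum_{L\in\cL}V(L).
\end{equation}
By Lemma \ref{bellman}(i),
$$V(I)\sim|I|\Big(\sum_{j=1}^4\|f_j\|_{I,q_j}^{q_j}+\|H_I\|_{I,q_5}^{q_5}\Big).$$
Hence $V(L)\lesssim|L|$ for every leaf, and the right side of \eqref{tele} is $O(|I_0|)$. The resulting bound for $V(I_0)$ gives the first half of \eqref{goal}. The second half follows from the bound for $\sum_I\Gamma_I$, because by \eqref{term}
$$\Big|\int B_J(f_1,f_2)H_J\Big|=|J|\,\Big|\sum_{Q\in\bQ:\ I_Q=J}z_1(Q_1)z_2(Q_2)z_5(Q_3)\Big|\le\Gamma_J .$$
This proves Theorem \ref{local}, and with it Theorem \ref{main}. \qed

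\section*{Appendix: The excluded exponents}

A remark after the main theorem of \cite{MTT1} asserts boundedness for all $1<p_j\le\infty$ with $1\le r<\infty$. Theorem \ref{main} gives this except when $p_1=p_2=\infty$ or $p_2=p_3=\infty$. We show that these two exceptions are necessary.

Let $I_k:=[0,4^{-k})$ and $f:=\sum_{k\ge0}\chi_{I_k^+}$. For a large integer $N$ take
$$\bQ:=\{I_k\times[0,4^{k+1}):0\le k<N\},\qquad\bP:=\{P\},\qquad P:=I_N\times[0,4^{N+1}).$$
For each $Q\in\bQ$ we have $\hat1(Q_1)=1$ and $\hat f(Q_2)=-\frac13$. Moreover $w_{Q_3}=1$ on $I_N$, and $\omega_{Q_3}\subseteq\omega_{P_1}$. Thus $T''=0$ and
$$T(1,f,w_{P_2})=-\tfrac N3\,w_{P_3}.$$
So there is no uniform bound from $L^\infty\times L^\infty\times L^r$ to $L^r$.

Now translate the quartiles of $\bQ$ upwards by $4^N$. This multiplies their packets by the Walsh function $v:=w_{4^N}$, which equals $w_{P_2}$ on $I_N$. Then $T'=0$ and $T(w_{P_1},v,vf)=-\frac N3w_{P_3}$. So there is no uniform bound from $L^r\times L^\infty\times L^\infty$ to $L^r$ either.

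\end{document}
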